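\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The Monge--Kantorovich problem for real-analytic costs\\ without the twist condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Monge's problem has a solution whenever the first marginal is absolutely continuous and the cost is real-analytic, with a mixed Hessian of constant rank smaller than the dimension of the source. No twist condition is needed, and the second marginal is arbitrary. The same holds for analytic costs with the generalized-twist property and a target of lower dimension. On compact surfaces, every analytic cost admits an optimal plan on a bounded number of graphs between any two absolutely continuous marginals. All these statements fail for $C^\infty$ costs.
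\end{abstract}

\section{Introduction}

Let $X$ and $Y$ be second countable real-analytic manifolds without boundary, of dimensions $m$ and $n$. Let $\mu$ and $\nu$ be Borel probability measures on them, and let $c:X\times Y\to\R$ be continuous and bounded below. Monge's problem is
\[\inf\Big\{\int_X c(x,Gx)\,d\mu;\ G_\#\mu=\nu\Big\}.\qquad\qquad (M)\]
Its relaxation to the set $\Pi(\mu,\nu)$ of measures with marginals $\mu$ and $\nu$ is Kantorovich's problem
\[\inf\Big\{\int_{X\times Y}c\,d\gamma;\ \gamma\in\Pi(\mu,\nu)\Big\}.\qquad\qquad (MK)\]
We always assume that the value of $(MK)$ is finite. It is then attained, and the minimizers are called optimal plans. An optimal plan of the form $(\Id\times G)_\#\mu$ yields a solution of $(M)$.

\begin{definition}
The cost $c$ is {\bf twisted} if the map $y\mapsto D_xc(x,y)$ is injective for each $x$. It has the {\bf generalized-twist} property if these maps have finite level sets. A plan $\gamma$ is {\bf supported on $N$ graphs} if
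\[\gamma=\sum_{i=1}^N(\Id\times G_i)_\#(\alpha_i\mu)\]
for Borel maps $G_i:X\to Y$ and Borel functions $\alpha_i\ge0$ with sum one.
\end{definition}

Let $\mu$ be absolutely continuous. The standard criterion for the solvability of $(M)$ is the twist condition of Gangbo and Levin; see \cite{Le,V}. The subtwist condition \cite{CMN,AKM} and the chain conditions of \cite{MR} go beyond it, but they give uniqueness of plans and not existence of maps. Moameni \cite{Mo} proved that optimal plans are supported on $N$ graphs if the level sets of $y\mapsto D_xc(x,y)$ have at most $N$ points, and on countably many graphs under the generalized-twist condition.

When these level sets have positive dimension, maps have been constructed for costs with special structure. The main examples are distances, following Sudakov's reduction to transport rays \cite{Su,CFM,TW,CD}, and costs that factor through a twisted cost \cite{DLV}.

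Two questions remain. When can the splitting of mass between several graphs be avoided? And what can be said with no hypothesis on the level sets? We address both for real-analytic costs. Our main result says that, for existence, degeneracy can take the place of the twist.

\begin{theorem}\label{main}
Let $c$ be real-analytic, $\mu$ absolutely continuous and $\nu$ arbitrary. Assume one of the following:
\begin{itemize}
\item[(a)] the rank of $D^2_{xy}c$ is locally constant and smaller than $m$;
\item[(b)] $n<m$ and $c$ has the generalized-twist property;
\item[(c)] $n=1<m$.
\end{itemize}
Then $(MK)$ has a solution of the form $(\Id\times G)_\#\mu$, and $G$ solves $(M)$. In case (b), every extreme point of the set of optimal plans has this form.
\end{theorem}

Case (a) contains Monge's cost $|x-y|$ on a product of disjoint open subsets of $\R^m$, as well as every analytic cost with $n<m$ whose mixed Hessian has full rank. By passing to a disjoint union of copies of $Y$, it also covers the minimum of finitely many costs satisfying (a).

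The difficulty is that the mass at $x$ may be divided between distant parts of $Y$, each of which fibres $X$ in a different way. For instance, let $X=\R^3$, let $Y$ consist of two planes, and put $c=|y-f_j(x)|^2$ on the $j$-th plane, where $f_1=(x_1,x_3)$ and $f_2=(x_2,x_3+x_1x_2)$. The pair $(f_1,f_2)$ is injective, so there are no common fibres to which the problem could be reduced.

Full rank is a real obstruction. On closed manifolds of equal dimension, every $C^2$ cost that is non-degenerate at one point admits absolutely continuous marginals whose only optimal plan is not supported on a graph \cite[Theorem 1.1]{MR}; see also \cite{GM}. Finitely many graphs is thus the most one can expect in equal dimensions. For two-dimensional targets we obtain this for all analytic costs.

\begin{theorem}\label{surf}
Let $m\ge n=2$, let $c$ be real-analytic, and fix compact subsets of $X$ and $Y$. There is an integer $N$ such that, for all absolutely continuous $\mu$ and $\nu$ supported in these sets, $(MK)$ has a solution supported on $N$ graphs.
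\end{theorem}

A typical case is $c=(|x-y|^2-1)^2$ in the plane. The Kantorovich potentials may then be constant, and they confine $y$ only to a circle about $x$. We do not know whether Theorem \ref{surf} holds for $m\ge n\ge3$.

In neither theorem can analyticity be replaced by smoothness.

\begin{theorem}\label{smooth}
(i) Let $X=(0,1)^m$ with $m\ge2$, let $\mu$ be Lebesgue measure, and let $Y$ consist of two intervals. There are a $C^\infty$ cost satisfying (a), (b) and (c) and a measure $\nu$ with bounded density for which the optimal plan is unique and is not supported on one graph.

(ii) There is a $C^\infty$ cost on $\R^2\times\R^2$ for which the optimal plan from Lebesgue measure on the unit square to itself is unique and gives zero mass to every Borel graph.
\end{theorem}

Section 2 develops our two tools, a Lyapunov-type lemma for analytic fibrations and a multiplier rule for transport under equality constraints. Theorems \ref{main} and \ref{surf} are proved in Section 3, and Theorem \ref{smooth} in Section 4.

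\section{Extremality and Lagrange multipliers}

The first result produces perturbations that are invisible to two fibrations at once. For linear maps, results of this kind are due to Gutmann, Kemperman, Reeds and Shepp \cite{GKRS}. The first paragraph of the proof follows the extremality criterion of Douglas and Lindenstrauss \cite{Do,Li} and the acyclicity theorem of Bene\v s and \v St\v ep\'an \cite{BS}.

\begin{proposition}\label{two}
Let $W$ be an analytic manifold. For $i=0,1$ let $R_i$ and $S_i$ be open subsets of Euclidean spaces, with $\dim S_i\ge1$. Let $\Lambda_i:R_i\times S_i\to W$ be an analytic map with an analytic left inverse $(\rho_i,s_i)$ defined on an open neighborhood of its image. Let $\lambda$ be a probability measure concentrated on the intersection of the two images. Assume that under $\lambda$ the conditional law of $s_i$ given $\rho_i$ is absolutely continuous, for $i=0,1$. Then there is a nonzero $\sigma\in L^\infty(\lambda)$ with
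\[(\rho_0)_\#(\sigma\lambda)=0,\qquad(\rho_1)_\#(\sigma\lambda)=0.\]
\end{proposition}
\textbf{Proof.} Suppose not. By the Hahn--Banach theorem, the functions $u\circ\rho_0+v\circ\rho_1$ with $u,v$ bounded and Borel are dense in $L^1(\lambda)$. Fix a countable base of $W$. There is a Borel set $W_0$ of full measure, contained in both images, on which the indicator of each basic set is a pointwise limit of such functions. Therefore
\begin{equation}\label{acyc}
\begin{gathered}
\text{a finitely supported signed measure on $W_0$ is zero}\\
\text{if its images under $\rho_0$ and $\rho_1$ are zero.}
\end{gathered}
\end{equation}

Fix $J>\dim W$. Let $z_0$ be a random point with law $\lambda$, and put
\begin{equation}\label{chain}
z_j=\Lambda_i\big(\rho_i(z_{j-1}),\xi_j\big),\qquad i\equiv j\pmod 2,\quad 1\le j\le J,
\end{equation}
where $\xi_j$ is drawn from the conditional law of $s_i$ given $\rho_i=\rho_i(z_{j-1})$. Each $z_j$ has law $\lambda$. Given the past, $\xi_j=s_i(z_j)$ has an absolutely continuous law. Hence the $z_j$ are almost surely distinct, and the law of $\xi=(\xi_1,\dots,\xi_J)$ given $z_0$ is absolutely continuous. We can thus fix $z_0$ and a Borel set $\Xi$ of positive Lebesgue measure such that, for $\xi\in\Xi$, formula (\ref{chain}) gives distinct points $z_0,\dots,z_J$ of $W_0$.

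The map $\xi\mapsto z_J$ is analytic on an open set containing $\Xi$, of dimension greater than $\dim W$. By analyticity its rank is locally constant outside a relatively closed null set. The rank theorem and Fubini's theorem then show that one of its level sets contains infinitely many points of $\Xi$.

On the other hand, consider the measure $\sum_{j=0}^J(-1)^j\delta_{z_j}$. Its images under $\rho_0$ and $\rho_1$ depend only on $z_0$ and $z_J$, since the other terms cancel in consecutive pairs. By (\ref{acyc}), the point $z_J$ determines this measure, and hence the set $\{z_0,\dots,z_J\}$. As $\xi_j=s_i(z_j)$, only finitely many $\xi\in\Xi$ lead to a given $z_J$. This is a contradiction. \hfill$\square$\\

The second tool concerns transport constrained to a submanifold, where the dual problem need not have a solution. Density arguments were used in place of potentials by Champion, De Pascale and Juutinen \cite{CDJ,CD}. They rely on exchanging two destinations, which an equality constraint generally forbids. We use instead a symmetry of the difference quotients of approximate potentials.

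\begin{proposition}\label{mult}
Let $Z\subset\R^m\times\R^n$ be a smooth submanifold on which both projections are submersions. Let $h\in C^\infty(\R^m\times\R^n)$ be bounded on $Z$. Let $\gamma$ be a finite measure on $Z$ with absolutely continuous marginals, which minimizes $\int h\,d\gamma$ among the measures on $Z$ with those marginals. Then $\gamma$ is concentrated on a set $\Gamma$ with the following property. For every $x$ there is $(p,p_0)\in(\R^m\times\R)\setminus\{0\}$ such that
\begin{equation}\label{FJ}
p\cdot w+p_0\,D_xh(x,y)\cdot w=0\qquad\text{if }(x,y)\in\Gamma\text{ and }(w,0)\in T_{(x,y)}Z.
\end{equation}
\end{proposition}
\textbf{Proof.} We must show that, for fixed $x$, the vectors $(w,D_xh(x,y)\cdot w)$ in (\ref{FJ}) do not span $\R^{m+1}$. This concerns finitely many points of $\Gamma$ at a time, and restrictions of $\gamma$ are again minimizing. By exhaustion, we may assume that $\gamma$ is a probability measure on a compact set $K_0\subset Z$. Let $K$ be a compact neighborhood of $K_0$ in $Z$.

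Apply Kantorovich duality \cite[Theorem 5.10(i)]{V} to the lower semicontinuous cost equal to $h$ on $K$ and to $+\infty$ elsewhere. For each $\delta>0$ it gives continuous functions $u_\delta,v_\delta$ with
\[e_\delta(x,y):=h(x,y)-u_\delta(x)+v_\delta(y)\ge0\ \text{ on }K,\qquad\int e_\delta\,d\gamma\le\delta^2.\]
Set
\[U_\delta(x,a)=\frac{u_\delta(x+\delta a)-u_\delta(x)}{\delta},\qquad V_\delta(y,b)=\frac{v_\delta(y+\delta b)-v_\delta(y)}{\delta},\]
and, for $z=(x,y)$,
\begin{align*}
F_\delta(z,a)&=\arctan\big(U_\delta(x,a)-D_xh(z)\cdot a\big),\\
G_\delta(z,b)&=\arctan\big(V_\delta(y,b)+D_yh(z)\cdot b\big).
\end{align*}

{\it Step 1: $F_\delta$ and $G_\delta$ are asymptotically equal.} After a permutation of the coordinates of $y=(y',y'')$, the manifold $Z$ is locally a graph $y''=g(x,y')$ with $D_xg$ onto. Partition $K_0$ into finitely many Borel sets, each relatively compact in one such graph. Let $(a,\tau)$ be uniformly distributed on the product of the unit balls of the $x$-space and the $y'$-space. For $z\in K_0$ put
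\[b=b^\delta_z(a,\tau)=\Big(\tau,\ \frac{g(x+\delta a,y'+\delta\tau)-g(x,y')}{\delta}\Big).\]
For small $\delta$ we have $z+\delta(a,b)\in K$. The inequality $e_\delta\ge0$ at this point gives
\begin{equation}\label{oneside}
F_\delta(z,a)\le G_\delta(z,b)+C\delta+e_\delta(z)/\delta.
\end{equation}

We claim that the means of $F_\delta$ and $G_\delta$ over $(z,a,\tau)$ tend to zero. The maps $b_z^\delta$ converge in $C^1$ to a linear surjection. Hence the law of $b$ converges in total variation to an even density $\kappa_z$. Approximate $z\mapsto(\kappa_z,D_yh(z))\in L^1(\R^n)\times\R^n$ by a simple function. As $\arctan$ is bounded and Lipschitz, the resulting error is small uniformly in $\delta$.

The marginals of restrictions of $\gamma$ have densities, so it remains to consider integrals
\[I_\delta=\iint\arctan\big(V_\delta(y,b)+q\cdot b\big)f(y)\kappa(b)\,dy\,db\]
with fixed $f\in L^1(\R^n)$, $q\in\R^n$ and even probability density $\kappa$. The substitution $(y,b)\mapsto(y+\delta b,-b)$ changes the sign of the arctangent. Thus
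\[|I_\delta|\le\frac\pi4\int\|f(\cdot+\delta b)-f\|_{L^1}\,\kappa(b)\,db\longrightarrow0.\]
The same argument applies to $F_\delta$, and the claim follows.

Together with (\ref{oneside}), the claim shows that the mean of $|F_\delta-G_\delta|$ tends to zero. From now on $\delta\to0$ along a sequence such that, for all $z$ in a Borel set $\Gamma_0\subset K_0$ of full measure,
\begin{equation}\label{equal}
\iint\big|F_\delta(z,a)-G_\delta\big(z,b_z^\delta(a,\tau)\big)\big|\,da\,d\tau\longrightarrow0.
\end{equation}

{\it Step 2: approximate invariance.} Write $B_r$ for the open ball of radius $r$ about $0\in\R^m$. Fix $z\in\Gamma_0$ and let $A=D_xg(x,y')$. Choose a good value of $\tau$ in (\ref{equal}) for each $\delta$. This gives bounded functions $f_\delta$ and maps $\beta_\delta\to A$ in $C^1(\overline B_1)$ such that
\[F_\delta(z,\cdot)-f_\delta\circ\beta_\delta\longrightarrow0\quad\text{in }L^1(B_1).\]
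Let $A^+$ be a right inverse of $A$ and put $H_\delta=\Id+A^+(\beta_\delta-A)$. Then $H_\delta\to\Id$ in $C^1$ and $\beta_\delta=AH_\delta$.

If $(w,0)\in T_zZ$, then $Aw=0$. So for $a\in B_{1/2}$ and small $t$, the maps
\[\Phi^\delta_t(a)=H_\delta^{-1}\big(H_\delta(a)+tw\big)\]
preserve $\beta_\delta$. They converge to $a+tw$ in $C^1$, jointly in $(a,t)$. It follows that, uniformly for small $t$,
\begin{equation}\label{inv}
F_\delta(z,\Phi_t^\delta(\cdot))-F_\delta(z,\cdot)\longrightarrow0\quad\text{in }L^1(B_{1/2}).
\end{equation}

{\it Step 3: consequences of spanning.} Fix $x$. Suppose that there are $z_j=(x,y_j)\in\Gamma_0$ and $(w_j,0)\in T_{z_j}Z$, $0\le j\le m$, such that the vectors $\widehat w_j=(w_j,D_xh(z_j)\cdot w_j)$ span $\R^{m+1}$. We may assume that $w_1,\dots,w_m$ is a basis of $\R^m$.

Push Lebesgue measure on $B_{1/2}$ forward by $a\mapsto(a,U_\delta(x,a))$, and let $\varpi$ be any vague limit point of these measures on $B_{1/2}\times\R$. Test against a compactly supported continuous function, change variables by $\Phi_t^\delta$, and use (\ref{inv}). This shows that $\varpi$ is locally invariant under translations in each direction $\widehat w_j$. Hence $\varpi$ is a multiple of Lebesgue measure. Since its mass is finite, $\varpi=0$. In other words, $|U_\delta(x,\cdot)|\to\infty$ in measure on $B_{1/2}$.

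Put $S_\delta=\operatorname{sign}U_\delta(x,\cdot)$. Then $F_\delta(z_j,\cdot)-\frac\pi2S_\delta\to0$ in $L^1(B_{1/2})$ for each $j$. So (\ref{inv}) holds on $B_{1/4}$ with $S_\delta$ in place of $F_\delta(z_j,\cdot)$.

Let $\Theta_\delta(a,t)$ be obtained by applying to $a$ the flows associated with $w_1,\dots,w_m$, for times $t_1,\dots,t_m$. Then $S_\delta(\Theta_\delta(a,t))-S_\delta(a)\to0$ in $L^1$ on a neighborhood of $(a,t)=(0,0)$. The maps $(a,t)\mapsto(a,\Theta_\delta(a,t))$ converge in $C^1$ to a linear isomorphism. Therefore, for some rational $r>0$,
\[\iint_{B_r\times B_r}|S_\delta(a')-S_\delta(a)|\,da\,da'\longrightarrow0.\]
Since $|U_\delta(x,\cdot)|\to\infty$ in measure, we conclude that
\begin{equation}\label{extremal}
\theta_{\delta,r}(x):=\min_\pm\big|\{a\in B_r;\ \pm U_\delta(x,a)\ge0\}\big|\longrightarrow0.
\end{equation}

{\it Step 4: (\ref{extremal}) holds only on a null set.} Fix $r$, and let $E$ be a bounded Borel set on which (\ref{extremal}) holds. Cover $E$ by $O(\delta^{-m})$ disjoint cubes $Q$ of diameter less than $r\delta$.

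In each cube, consider the points $x\in E\cap Q$ for which both $\{u_\delta\ge u_\delta(x)\}$ and $\{u_\delta\le u_\delta(x)\}$ occupy at least a third of $E\cap Q$. Each requirement fails on at most a third of $E\cap Q$, so these points have measure at least $|E\cap Q|/3$. By the Cauchy--Schwarz inequality,
\[\int_E\theta_{\delta,r}\,dx\ge\frac1{9\delta^m}\sum_Q|E\cap Q|^2\ge C^{-1}|E|^2,\]
with $C$ independent of $\delta$. Dominated convergence gives $|E|=0$.

To obtain $\Gamma$, remove from $\Gamma_0$ the points $(x,y)$ for which (\ref{extremal}) holds with some rational $r$. \hfill$\square$

\section{Structure of optimal plans}

In this section $c$ is real-analytic. A finite measure on $X\times Y$ of finite cost is called optimal if it is optimal between its own marginals. We recall some standard facts \cite[Theorems 4.6 and 5.10]{V}. Restrictions of optimal measures are optimal. An optimal $\gamma$ is concentrated on a contact set
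\[M=\{(x,y);\ \varphi(x)+\psi(y)=c(x,y)\},\qquad\text{where }\varphi(x)+\psi(y)\le c(x,y)\text{ everywhere},\]
and every measure on $M$ with the same marginals is optimal. Any two points $z=(x,y)$ and $z'=(x',y')$ of $M$ satisfy
\[\Delta(z,z'):=c(x,y')+c(x',y)-c(x,y)-c(x',y')\ge0.\]
If equality holds, then $(x,y')$ and $(x',y)$ also belong to $M$.

Suppose that the first marginal of $\gamma$ is absolutely continuous. If $\gamma$ has compact support, then $\varphi$ can be taken locally semiconcave, and $D_xc(x,y)=D\varphi(x)$ holds $\gamma$-almost everywhere. In general, exhaustion by compact sets gives a Borel covector field $p$ with
\begin{equation}\label{first}
D_xc(x,y)=p(x)\qquad\gamma\text{-a.e.}
\end{equation}

\begin{definition}\label{chart}
A {\bf rectangular chart} is an analytic embedding
\[(\rho,s,t)\mapsto\big(x(\rho,s),y(\rho,t)\big)\in X\times Y\]
of an open box in $\R^d\times\R^k\times\R^l$, with $d,l\ge0$ and $1\le k\le m$, which has the following properties.
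\begin{itemize}
\item[i.] The covector $\Lambda=(x,D_xc)\in T^*X$ depends only on $(\rho,s)$. The map $\Lambda(\rho,s)$ has an analytic left inverse defined on an open subset of $T^*X$.
\item[ii.] There are a linear map $L:\R^d\to\R^{m-k}$ and a constant $C$ such that $|\rho-\rho'|\le C|L(\rho-\rho')|$ for any two points $z,z'$ of the chart with $\Delta(z,z')\ge0$.
\end{itemize}
\end{definition}

By property i we have $\partial_t\partial_sc=0$ in the chart. Hence $\Delta(z,z')=0$ whenever $\rho=\rho'$.

The next proposition is a purification result in the spirit of Dvoretzky, Wald and Wolfowitz \cite{DWW}. The use of an extreme point follows Lindenstrauss's proof of Lyapunov's theorem \cite{Li2}.

\begin{proposition}\label{pure}
Let $\gamma$ be an optimal measure whose first marginal $\mu$ is absolutely continuous. If $\gamma$ is concentrated on countably many rectangular charts, then there is an optimal measure $(\Id\times G)_\#\mu$ with the same marginals as $\gamma$.
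\end{proposition}
\textbf{Proof.} Choose disjoint $\sigma$-compact sets $M_i\subset M$ which together carry $\gamma$, such that $M_i$ lies in the $i$-th chart and (\ref{first}) holds on $M_i$. Let $D_i$ be the projection of $M_i$ to $X$, and let $a_i\mu$ be the first marginal of $\gamma_i=\gamma|_{M_i}$. By property i, the first two coordinates of a point $(x,y)\in M_i$ are the Borel functions
\[(\rho_i(x),s_i(x))=\Lambda_i^{-1}(x,p(x)),\qquad x\in D_i.\]

By property ii, $\rho_i$ is a Lipschitz function of $L_i\rho_i$ on $D_i$. So $x\in D_i$ is a locally Lipschitz function of $(L_i\rho_i,s_i)\in\R^m$. Such functions map null sets to null sets. Therefore $(L_i\rho_i,s_i)$ has an absolutely continuous law under any absolutely continuous measure on $D_i$. By Fubini's theorem, under any such measure,
\begin{equation}\label{ac}
\text{the conditional law of $s_i$ given $\rho_i$ is absolutely continuous.}
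\end{equation}

{\it Step 1: one chart for each point.} Let $\mathcal C$ be the set of sequences $(b_i)$ in $L^\infty(\mu)$ such that
\[b_i\ge0,\qquad b_i=0\text{ off }D_i,\qquad\sum_ib_i\le1,\qquad(\rho_i)_\#(b_i\mu)=(\rho_i)_\#(a_i\mu).\]
Comparing total masses gives $\sum_ib_i=1$. The set $\mathcal C$ contains $(a_i)$, is convex, and is compact for the product of the weak$^*$ topologies. Let $(b_i)$ be an extreme point.

We claim that each $b_i$ is an indicator function. Otherwise there are $i\ne j$ and $\varepsilon>0$ such that $E=\{b_i>\varepsilon,\ b_j>\varepsilon\}$ has positive measure. By (\ref{ac}), Proposition \ref{two} applies with $W=T^*X$ to the normalized image of $\mu|_E$ under $x\mapsto(x,p(x))$. It yields a nonzero function $\sigma$, vanishing off $E$, with $|\sigma|\le\varepsilon$ and
\[(\rho_i)_\#(\sigma\mu)=0,\qquad(\rho_j)_\#(\sigma\mu)=0.\]
Replacing $(b_i,b_j)$ by $(b_i\pm\sigma,b_j\mp\sigma)$ contradicts extremality. Hence $b_i=\chi_{E_i}$, where the sets $E_i\subset D_i$ partition $X$ up to a $\mu$-null set.

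{\it Step 2: the map on $E_i$.} The law of $\rho_i$ under $\mu|_{E_i}$ equals the law of $\rho$ under $\gamma_i$. By (\ref{ac}), the conditional distribution function of the first coordinate of $s_i$ given $\rho_i$ is continuous. Evaluating it at that coordinate gives a variable $\omega$ on $E_i$ which is uniform on $[0,1]$ and independent of $\rho_i$.

Every probability kernel into a Euclidean space is the image of the uniform law under a jointly measurable map. So there is a Borel function $t_i$ of $(\rho_i,\omega)$ such that $(\rho_i,t_i)$ has the same law under $\mu|_{E_i}$ as $(\rho,t)$ has under $\gamma_i$. On $E_i$ put $G=y(\rho_i,t_i)$, using the $i$-th chart. Then $G_\#(\mu|_{E_i})$ is the second marginal of $\gamma_i$.

For almost every $x\in E_i$ there are points $(x,y')$ and $(x',Gx)$ of $M_i$ with the same coordinate $\rho=\rho_i(x)$. Since $\Delta$ vanishes on this pair, $(x,Gx)\in M$. Thus $(\Id\times G)_\#\mu$ is optimal. \hfill$\square$\\

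To find rectangular charts we use the maps
\[P(x,y)=(x,D_xc(x,y))\in T^*X,\qquad Q(x,y)=(y,D_yc(x,y))\in T^*Y,\]
and the projections $\pi_X,\pi_Y$. For a submanifold $Z\subset X\times Y$ put
\[K_X=\ker d(Q|_Z)\subset TX\times\{0\},\qquad K_Y=\ker d(P|_Z)\subset\{0\}\times TY.\]
The Lipschitz estimate below is a degenerate version of the argument of McCann, Pass and Warren \cite{MPW}, which goes back to Minty.

\begin{lemma}\label{local}
Let $Z$ be an analytic submanifold on which $\pi_X$ is a submersion and $P$ and $Q$ have constant rank. Assume that $K_X\oplus K_Y$ is involutive.
\begin{enumerate}
\item If $K_X\ne0$, then $Z$ is covered by countably many rectangular charts.
\item If $K_X=K_Y=0$ and $n<m$, then $\pi_X(M\cap Z)$ is a null set for every contact set $M$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} We work in coordinates near a point $z_0\in Z$. Put $k=\dim K_X$ and $l=\dim K_Y$. By Frobenius' theorem there is an analytic submersion $\rho$ into $\R^d$ with $\ker d\rho=K_X\oplus K_Y$. Choose $k$ of the coordinates of $x$, denoted $s$, whose differentials are independent on $K_X$. Likewise choose $l$ of the coordinates of $y$, denoted $t$, for $K_Y$.

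Then $(\rho,s,t)$ are coordinates on $Z$, the fields $\partial_s$ span $K_X$, and the fields $\partial_t$ span $K_Y$. On a small box, $Q$ therefore depends only on $(\rho,t)$ and $P$ only on $(\rho,s)$. As a function of $(\rho,s)$, the map $P$ is an immersion. After shrinking the box we obtain property i of Definition \ref{chart}.

The four partial gradients of $\Delta$ vanish where $\rho=\rho'$. For example, $D_x\Delta=D_xc(x,y')-D_xc(x,y)$, and $(x,y')$ is the point of $Z$ with coordinates $(\rho,s,t')$. The function $\Delta$ also vanishes there. Taylor's formula gives
\[\Delta(z,z')=B_{z,z'}[\rho'-\rho]\]
for a continuous family of quadratic forms on $\R^d$. Write $B=B_{z_0,z_0}$ and $H=D^2_{xy}c(z_0)$. Expanding $\Delta(z_0,\cdot)$ to second order, we find
\[B[d\rho(v,w)]=-v\cdot Hw\qquad\text{for }(v,w)\in T_{z_0}Z.\]
Suppose that $B$ is negative definite on the kernel of a linear map $L$. Then there are $C,\varepsilon>0$ such that $B_{z,z'}[\xi]\le C|L\xi|^2-\varepsilon|\xi|^2$ for $z,z'$ near $z_0$. So on a smaller box
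\begin{equation}\label{minty}
\Delta(z,z')\ge0\quad\Longrightarrow\quad|\rho-\rho'|\le C'|L(\rho-\rho')|.
\end{equation}

For assertion 1, let $V$ be a complement of $K_Y$ in $\{w;\ (0,w)\in T_{z_0}Z\}$. It has dimension $d+k-m$, and $H$ is injective on it. As $\pi_X$ is a submersion, there is a linear map $J$ with $(v,Jv)\in T_{z_0}Z$ for all $v\in\R^m$. For $w\in V$ the form takes the value $-\eta|Hw|^2+O(\eta^2|w|^2)$ on the tangent vector $(\eta Hw,\,w+\eta JHw)$. Taking $\eta>0$ small, we see that $B$ is negative definite on a subspace of codimension $m-k$ in $\R^d$. Now (\ref{minty}) gives property ii.

For assertion 2, the map $dQ(v,w)=(w,\zeta)$, with $\zeta=H^Tv+D^2_{yy}c\,w$, embeds $T_{z_0}Z$ in $\R^{2n}$. In these variables
\[-v\cdot Hw=-w\cdot\zeta+w\cdot D^2_{yy}c\,w.\]
This form is negative definite on the $n$-dimensional subspace $\zeta=(D^2_{yy}c+I)w$. Hence (\ref{minty}) holds with $L$ of rank at most $n$. Here $\rho$ is a full system of coordinates on $Z$. So $M\cap Z$ is locally a Lipschitz image of a subset of $\R^n$, and its projection to $X$ is null. \hfill$\square$\\

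\textbf{Completion of the proof of Theorem \ref{main}.} Let $\gamma$ be an optimal plan. By Proposition \ref{pure}, it suffices to show that $\gamma$ is concentrated on countably many rectangular charts.

In case (a), let $Z$ be an open set on which $D^2_{xy}c$ has constant rank $r<m$. Then $P$ and $Q$ have constant rank and $\dim K_X=m-r\ge1$. Moreover, $K_X\oplus K_Y$ is the kernel of the closed two-form
\[\sum_{i,j}c_{x_iy_j}\,dx_i\wedge dy_j,\]
which has constant rank. This kernel is therefore involutive, and Lemma \ref{local} applies.

For (b) and (c), cover $X\times Y$ by countably many analytic submanifolds $Z$ on which $\pi_X$, $P$ and $Q$ have constant rank. Such a cover exists by induction on the dimension. Indeed, on a connected coordinate patch the ranks are constant off the zero set of a nonzero analytic function $f$. That zero set is covered by the analytic hypersurfaces $\{\partial^\alpha f=0,\ d\partial^\alpha f\ne0\}$.

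If $\pi_X$ is not a submersion on $Z$, then $\gamma(Z)=0$. Assume that it is one. If $K_Y=0$, then $K_X\oplus K_Y=\ker d(Q|_Z)$ is involutive. By Lemma \ref{local}, either $Z$ is covered by countably many rectangular charts or $\gamma(Z)=0$.

In case (b) we always have $K_Y=0$, since $P|_Z$ has constant rank and finite level sets. In case (c), $K_Y\ne0$ forces $Z$ to be open and $D^2_{xy}c=0$ on $Z$, which was treated in (a). This proves the existence of $G$.

Finally, in case (b) the charts have no variable $t$, so the sets $M_i$ in the proof of Proposition \ref{pure} are disjoint graphs. Lifting $b_i\mu$ to $M_i$ maps $\mathcal C$ affinely and injectively into the set of optimal plans, and sends $(a_i)$ to $\gamma$. If $\gamma$ is extreme, then so is $(a_i)$. By Step 1 of that proof the $a_i$ are indicator functions, so $\gamma$ is supported on one graph. \hfill$\square$\\

For Theorem \ref{surf} we use globally subanalytic sets and maps, which we call definable. The following facts are in \cite[Section 4]{DM}. Functions that are analytic near a closed box are definable on it, and derivatives of definable functions are definable. For any ordering of the coordinates, a definable set is a finite disjoint union of analytic cells. These are built inductively from graphs of definable analytic functions and bands between such graphs. In particular, cells are contractible and have connected fibres over each initial group of coordinates. The finite members of a definable family have bounded cardinality. Finally, $\dim(\overline Z\setminus Z)<\dim Z$ for nonempty definable $Z$.\\

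\textbf{Proof of Theorem \ref{surf}.} We cut an optimal plan $\gamma$ into boundedly many pieces. We then replace each piece by a measure with the same marginals and cost, concentrated on a set whose fibres over $X$ have bounded cardinality. By the Lusin--Novikov theorem, the sum is supported on boundedly many graphs. The sets used for cutting, and all the bounds, will not depend on $\mu$ and $\nu$.

After a first cut, we may assume that $X\subset\R^m$ and $Y\subset\R^2$ are bounded open boxes and that $c$ is analytic near $\overline X\times\overline Y$.

Two kinds of definable sets require no replacement, and we call them thin. The first are the sets of dimension at most $m$. Their fibres over almost every $x$ are finite, hence of bounded size. The second are the manifolds on which $P$ is an immersion. On these the level sets of $P$ are discrete, hence finite and of bounded size, and we use (\ref{first}).

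Let $Z_0$ be the open set where $D^2_{xy}c$ has its maximal rank $r$. If $r=2$, then $Z_0$ is thin. If $r\le1$, then $r<m$, and the proof of Theorem \ref{main}(a) replaces $\gamma|_{Z_0}$ by a measure on one graph.

The complement of $Z_0$ has dimension at most $m+1$. Decompose it into cells, with the $x$-coordinates first. We need only consider cells $Z$ of dimension $m+1$ lying over an open cell $D\subset X$. After possibly exchanging $y_1$ and $y_2$,
\[Z=\{(x,y_1,g(x,y_1));\ (x,y_1)\in\Omega\}.\]
Here $\Omega$ is open and connected, its fibres over $D$ are intervals, and $g$ is analytic and definable. The zero set of a nonzero definable analytic function on $\Omega$ gives a thin subset of $Z$.

If $D_xg\equiv0$, then $\pi_Y(Z)$ is null and $\gamma(Z)=0$. If $D_xc(x,y_1,g(x,y_1))$ depends on $y_1$, then $P|_Z$ is an immersion off a thin set, and $Z$ requires no replacement. So we may assume that $g_{x_2}\not\equiv0$, and that $D_xc=\vartheta(x)$ on $Z$ for an analytic one-form $\vartheta$ on $D$.

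Suppose that $\gamma(Z)>0$. Then $\vartheta=D\varphi$ on a set of positive measure, where $\varphi$ is semiconcave. By Alexandrov's theorem, $D\vartheta$ is symmetric almost everywhere on this set. By analyticity $\vartheta$ is closed on $D$, so $\vartheta=D\alpha$ for a function $\alpha$ on $D$.

Put $Z'=Z\cap\{g_{x_2}\ne0\}$; the rest of $Z$ is thin. Both projections are submersions on $Z'$, and
\begin{equation}\label{sep}
c-\alpha\ \text{ is locally constant on the fibres of }\pi_Y|_{Z'}.
\end{equation}

{\it Case I: all the ratios $g_{x_i}/g_{x_2}$ have zero derivative in $y_1$.} By (\ref{sep}), locally $c=\alpha(x)+\beta(y)$ on $Z'$, with $\beta$ analytic. Along $Z'$, the differential of $c-\alpha-\beta$ is then a multiple of $d(y_2-g)$. Its $x$-component vanishes and $D_xg\ne0$, so the multiple is zero. Thus $D_yc=D\beta(y)$.

It follows that $K_X=\ker d(\pi_Y|_{Z'})$ has dimension $m-1\ge1$, and that $K_Y=\ker d(\pi_X|_{Z'})$. Their sum is the kernel of $\sum_ig_{x_i}dx_i$. In the present case this form is locally proportional to the differential of $x\mapsto g(x,\bar y_1)$, with $\bar y_1$ fixed. So $K_X\oplus K_Y$ is involutive. Lemma \ref{local} and Proposition \ref{pure} replace $\gamma|_{Z'}$ by a measure on one graph.

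{\it Case II: one of the ratios, say $f=g_{x_1}/g_{x_2}$, has $\partial_{y_1}f\not\equiv0$.} Write dots for derivatives in $y_1$. For at least one of the functions $A(y_1)=y_1$ and $A(y_1)=y_1^2$, the Wronskian $\dot f\ddot A-\ddot f\dot A$ is not identically zero. Fix such an $A$. Multiplied by $g_{x_2}^3$, the Wronskian is analytic on $\Omega$, so it vanishes only on a thin set.

Decompose the rest of $Z'$ into cells, now with the $y$-coordinates first. It remains to treat a cell $Z_*$ of dimension $m+1$. It is open in $Z'$ and has connected fibres over $Y$. By (\ref{sep}), $c=\alpha(x)+\beta(y)$ on all of $Z_*$, with $\beta$ continuous.

Hence two measures on $Z_*$ with equal marginals have equal cost. To justify this when $\alpha$ and $\beta$ are unbounded, truncate both at the levels $\pm j$. The sum of the truncations is bounded in absolute value by $|c|$, and we let $j\to\infty$.

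Put $h(x,y)=x_1A(y_1)$. The optimal measures on $\overline{Z_*}$ with the marginals of $\gamma|_{Z_*}$ form a nonempty compact set. Let $\gamma'$ minimize the integral of $h$ over this set. The set $\overline{Z_*}\setminus Z_*$ is thin. By the previous paragraph, $\gamma'|_{Z_*}$ minimizes the integral of $h$ among all measures on $Z_*$ with its marginals. So Proposition \ref{mult} applies to it.

Fix $x$ and take $w=e_1-fe_2$ in (\ref{FJ}). We obtain
\begin{equation}\label{line}
p_1-p_2f(x,y_1)+p_0A(y_1)=0\qquad\text{for all }(x,y)\in\Gamma.
\end{equation}
If $\Gamma$ has a point over $x$, then $(p_0,p_1,p_2)\ne0$. Otherwise the vectors $w=e_i-(g_{x_i}/g_{x_2})e_2$ would give $p=0$ as well. Since the Wronskian does not vanish on $Z_*$, the solutions of (\ref{line}) in the fibre of $Z_*$ over $x$ are isolated. These solution sets form a definable family with parameters $(x,p_0,p_1,p_2)$, so their cardinality is bounded. Replacing $\gamma|_{Z_*}$ by $\gamma'$ completes the proof. \hfill$\square$

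\section{Smooth costs}

Proposition \ref{two} uses the fact that an analytic map has locally constant rank almost everywhere. We now construct two smooth fibrations for which its conclusion fails. Their fibres are smooth hypersurfaces, and yet they define an extremal plan. For other exotic extremal plans see Losert \cite{Lo}.\\

\textbf{Proof of Theorem \ref{smooth}.} (i) Let $(Q_j)_{j\ge1}$ list the rational boxes in $X$, each one infinitely often. Choose $\chi_j\in C_c^\infty(\R^m;[0,1])$ equal to the indicator of $Q_j$ outside a set of measure at most $2^{-j-2}$. Put $\varepsilon_0=1$, and choose $\varepsilon_j>0$ inductively so that
\[\varepsilon_{j-1}/\varepsilon_j\in\mathbb N,\qquad\varepsilon_{j-1}/\varepsilon_j\ge2^{j+4},\qquad\varepsilon_j\|\chi_j\|_{C^j}\le2^{-j-1}.\]
The functions
\[f_1(x)=x_1,\qquad f_2(x)=x_1+\sum_{j\ge1}\varepsilon_j\chi_j(x)\]
are smooth, and $\partial_{x_1}f_i\ge1/2$. Let $E$ be the set of $x\in[0,1]^m$ such that, for every $j\ge1$,
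\[\chi_j(x)\in\{0,1\}\qquad\text{and}\qquad x_1\in\varepsilon_{j-1}\mathbb Z+[0,\varepsilon_{j-1}-3\varepsilon_j].\]
Each of the two conditions removes measure at most $2^{-j-2}$. So $E$ is compact and $\mu(E)\ge1/2$. Let $w\ge0$ be a smooth function on $\R^m$ whose zero set is $E$. On $Y=(-1,2)\times\{1,2\}$ define
\[c(x,(y,1))=(y-f_1(x))^2,\qquad c(x,(y,2))=(y-f_2(x))^2+w(x).\]
The mixed Hessian is $-2Df_i\ne0$, and $y\mapsto D_xc$ is injective on each interval. Hence (a), (b) and (c) all hold.

The measures of zero cost with first marginal $\mu$ are exactly
\[\gamma_b=(\Id\times(f_1,1))_\#\big((1-b)\mu\big)+(\Id\times(f_2,2))_\#(b\mu),\qquad0\le b\le\chi_E.\]
Let $\nu$ be the second marginal of $\gamma_{b_0}$, where $b_0=\frac12\chi_E$. It has a bounded density. Every optimal plan in $\Pi(\mu,\nu)$ is some $\gamma_b$, and then $\sigma=b-b_0$ satisfies
\[(f_1)_\#(\sigma\mu)=(f_2)_\#(\sigma\mu)=0.\]

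Consider the sawtooth function $u_j(y)=(y\bmod\varepsilon_{j-1})/\varepsilon_j$. On $E$, the sum $\sum_{i<j}\varepsilon_i\chi_i$ is a multiple of $\varepsilon_{j-1}$. The remaining terms add up to less than $3\varepsilon_j$, so they do not carry $x_1$ across a jump of $u_j$. Therefore
\[u_j\circ f_2-u_j\circ f_1=\chi_j+\sum_{i>j}\frac{\varepsilon_i}{\varepsilon_j}\chi_i=\chi_j+O(2^{-j})\qquad\text{on }E.\]
Integrating against $\sigma\mu$ gives $\int\sigma\chi_j\,d\mu\to0$. Hence $\sigma$ has integral zero on every rational box, and $\sigma=0$. The only optimal plan is thus $\gamma_{b_0}$, which splits the mass at almost every point of $E$.

(ii) Let $(g_1,g_2):[0,1]\to[0,1]^2$ be Hilbert's curve, which is continuous and carries length to area. Let $c\ge0$ be a smooth function whose zero set is the compact set
\[\big\{(x,y);\ y\in[0,1]^2,\ x=(g_1(y_1),y_2)\big\}.\]
Exactly one measure on this set has Lebesgue measure on the square as its second marginal. Its first marginal is also Lebesgue measure, so it is the unique optimal plan. Under this plan $g_2(y_1)$ is uniform and independent of $x$. The conditional law of $y$ given $x$ therefore has no atoms, and every Borel graph has mass zero. \hfill$\square$

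\end{document}
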